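\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\supp}{supp}

\title[The Lorentzian Yamabe problem]
{The Lorentzian Yamabe problem on spacetimes with noncompact Cauchy hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Yamabe problem on all globally hyperbolic spacetimes in which compact subsets of a Cauchy hypersurface have compact domains of dependence. Every such spacetime of dimension at least three is conformal to a null geodesically complete one with zero scalar curvature. No symmetry, smallness or decay is assumed. The main step is that this causal condition holds if and only if linear wave equations have solutions lying above any given continuous function. If the Cauchy hypersurface is only assumed to be noncompact, the scalar curvature can still be prescribed conformally on every compact set, but the global problem may have no solution.
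\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth, connected, globally hyperbolic spacetime of dimension $n\ge 3$ and signature $(-,+,\dots,+)$. We fix a smooth spacelike Cauchy hypersurface $\Sigma$, which exists by \cite{BS}. Let $R_g$ be the scalar curvature and let $\Box_g=-\nabla^\alpha\pa_\alpha$, so that $\Box_g=\pa_t^2-\Delta$ on Minkowski space. The conformal metric $u^{4/(n-2)}g$ has scalar curvature $f$ exactly when
\begin{equation}\label{yam}
\Box_g u+c_nR_gu=c_nfu^p,\qquad u>0,
\end{equation}
where $c_n=\frac{n-2}{4(n-1)}$ and $p=\frac{n+2}{n-2}$. The Lorentzian Yamabe problem asks for a smooth solution of \eqref{yam} on all of $M$, with $f$ equal to some constant. Local solutions are provided by the Cauchy problem, but they may blow up or change sign. The second difficulty is present even for $f=0$, and so we also consider the linear equation
\begin{equation}\label{lin}
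Pu:=\Box_gu+Xu+Vu=0,
\end{equation}
where $X$ is any smooth real vector field and $V$ is any smooth real function.

For closed Riemannian manifolds, the Yamabe problem was solved by Yamabe, Trudinger, Aubin and Schoen, see \cite{LP}. On a complete noncompact Riemannian manifold, there may be no complete conformal metric of constant scalar curvature, by Jin \cite{Jin}. A scalar flat conformal metric exists there only if the conformal Laplacian is nonnegative, see Fischer-Colbrie--Schoen \cite{FS}.

Much less is known in Lorentzian signature. Surfaces were studied by Burns \cite{Burns}. The problem on globally hyperbolic spacetimes was taken up by Ginoux \cite{Gin}, which is the work closest to ours. He obtained global solutions on spatially compact standard static spacetimes, where a time independent conformal factor satisfies a subcritical elliptic equation. We refer to Kong--Liu \cite{KL} for Minkowski space, to Rothe \cite{Rothe} for dimension four, and to Nardmann \cite{Nar} for prescribed scalar curvature when one may leave the conformal class. Concerning \eqref{lin}, positivity criteria for the flat wave equation were given by Beceanu--Soffer \cite{BeS}. To our knowledge, no global existence theorem for \eqref{yam}, or for positive solutions of \eqref{lin}, was available for general time dependent metrics.

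Our only assumption is on the causal structure. For a closed set $B\subset\Sigma$, the domain of dependence $D(B)$ is the closed set of those $x\in M$ for which every inextendible timelike curve through $x$ meets $B$.

\medskip\noindent
{\bf Hypothesis:}
\begin{equation}\tag{H}\label{H}
D(B)\ \text{is compact for every compact set}\ B\subset\Sigma.
\end{equation}

This condition is conformally invariant, and it forces $\Sigma$ to be noncompact, since $D(\Sigma)=M$. It holds for every metric on $\R^n$ whose light cones lie between those of $-dt^2+C|dx|^2$ and $-dt^2+C^{-1}|dx|^2$ for some $C>1$, as $D(B)$ is then contained in a bounded double cone. It also holds when
$$M=\R\times\Sigma,\qquad g=-N^2dt^2+h_t,$$
provided that $\{t=0\}$ is a noncompact Cauchy hypersurface and $N^{-2}h_t$ is bounded on compact subsets of $\Sigma$, uniformly in $t$. Indeed, one can then leave $B$ along a timelike curve in a bounded time $T$, so that $D(B)\subset[-T,T]\times B$. Neither example involves a condition on the derivatives of $g$.

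\begin{thm}\label{thm1}
Assume \eqref{H}. Then $g$ is conformal to a null geodesically complete metric of zero scalar curvature. More generally, every $f\in C_0^\infty(M)$ is the scalar curvature of a null geodesically complete metric conformal to $g$.
\end{thm}

Theorem \ref{thm1} is deduced from the following characterization of \eqref{H}.

\begin{thm}\label{thm2}
Let $P$ be any operator of the form \eqref{lin}. Then \eqref{H} holds if and only if, for every continuous $w:M\to\R$, there is $u\in C^\infty(M)$ with $Pu=0$ and $u>w$ on $M$.
\end{thm}

\begin{rem}
In contrast with the elliptic case, there is no condition on the potential. Taking $V=c_n(R_g-f)$ with any $f\in C^\infty(M)$, we get a conformal metric with scalar curvature $fu^{1-p}$. Thus, under \eqref{H}, a single conformal class contains metrics of positive, zero and negative scalar curvature. We do not claim any upper bound for the conformal factors, nor timelike completeness.
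\end{rem}

The proof is by duality, following the scheme of Malgrange \cite{Mal} for approximation and global solvability; see also Kow--Salo--Shahgholian \cite{KSS}, where Runge approximation is used to find solutions of the Helmholtz equation which are positive on a given set. The obstruction to positivity is a nonnegative measure which emits no radiation. We detect such a measure with exponential test functions, given by the geometric optics expansion of Lax \cite{Lax} with a real exponent. A global construction of this kind would run into caustics. In the dual problem, however, it is only needed along one generator of the boundary of the future of the measure. As in the singularity theorem of Penrose \cite{Pen}, such generators have no conjugate points, and some of them must escape when $\Sigma$ is noncompact. The sign of the measure takes the place of unique continuation, which is not available for general smooth coefficients.

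The same method gives two results without \eqref{H}.

\begin{thm}\label{thm3}
Suppose that $\Sigma$ is noncompact, and let $L\subset M$ be compact. Then \eqref{lin} has a smooth solution on $M$ which is positive on $L$. For every $f\in C^\infty(M)$, there is a metric conformal to $g$ whose scalar curvature equals $f$ on $L$.
\end{thm}

This is false for compact $\Sigma$. On the Einstein cylinder $\R\times\mathbb{S}^{n-1}$, the spatial mean of a solution of \eqref{yam} with $f=0$ satisfies $\bar u''+\frac{(n-2)^2}{4}\bar u=0$, and cannot stay positive on a long interval. For closed universes without horizons, the scalar curvature can nevertheless be confined to an arbitrarily thin tube.

\begin{thm}\label{thm4}
Suppose that the chronological future and the chronological past of every point each contain a Cauchy hypersurface. Let $O$ be an open set containing an inextendible timelike curve. Then $g$ is conformal to a null geodesically complete metric whose scalar curvature vanishes outside $O$.
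\end{thm}

Our last result shows that zero is the only constant which can be guaranteed in Theorem \ref{thm1}, and that \eqref{H} cannot be weakened there to the noncompactness of $\Sigma$.

\begin{thm}\label{thm5}
Let $n\ge3$.
\begin{enumerate}
\item The flat spacetime $\R^{1+1}\times\T^{n-2}$ satisfies \eqref{H}, and has no conformal metric of nonzero constant scalar curvature.
\item There is a globally hyperbolic spacetime with Cauchy hypersurface $\R\times\T^{n-2}$ which has no conformal metric of constant scalar curvature.
\end{enumerate}
\end{thm}

Section \ref{sec2} contains the construction of the test functions and the resulting bounds on the support of non-radiating measures. Theorems \ref{thm1}--\ref{thm4} are derived from these bounds in Section \ref{sec3}, and Theorem \ref{thm5} is proved in Section \ref{sec4}.

Throughout, functions and distributions are real, and $I^\pm$, $J^\pm$ denote the chronological and causal future and past. Norms and seminorms, such as $\|u\|_{C^m(K)}=\max_{j\le m}\sup_K|\nabla^ju|$, refer to a fixed complete Riemannian metric on $M$. Implicit constants in $\lesssim$ do not depend on the large parameters $\la$ and $R$.

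\section{Non-radiating measures}\label{sec2}

We fix an operator $P$ as in \eqref{lin} and an open set $O\subset M$, which will be empty except in the proof of Theorem \ref{thm4}. Set
$$\cN=\{u\in C^\infty(M):\ Pu=0\ \text{on}\ M\setminus O\}.$$
Let $K\subset M$ be compact, possibly empty. We call a nonnegative Radon measure $\mu$ with compact support \emph{non-radiating modulo $K$} if there is a distribution $\nu$ with $\supp\nu\subset K$ and
\begin{equation}\label{nonrad}
\langle\mu+\nu,u\rangle=0\qquad\text{for all }u\in\cN.
\end{equation}
The aim of this section is to bound $\supp\mu$ in terms of $K$ alone.

\subsection{Causality and Green's operators}
We use the following standard facts on globally hyperbolic spacetimes. See \cite[Chapters 10 and 14]{ON} and \cite[Appendix A.5]{BGP} for the first two, and \cite[Chapter 3]{BGP} and \cite[Section 23.2]{Hor} for the third.
\begin{enumerate}
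\item[(C1)] If $K,L$ are compact, then $J^\pm(K)$ is closed, $J^+(K)\cap J^-(L)$ is compact, and $J^\pm(K)$ meets every Cauchy hypersurface in a compact set. Causal curves are injective, and an inextendible one eventually leaves every compact set, in both directions.
\item[(C2)] If $y\notin I^+(x)$, then any future directed causal curve from $x$ to $y$ is, up to parametrization, an unbroken null geodesic with no point conjugate to $x$ strictly before $y$.
\item[(C3)] There are linear maps $G_\pm:C_0^\infty(M)\to C^\infty(M)$ with $PG_\pm h=h$ and $\supp G_\pm h\subset J^\pm(\supp h)$. They extend continuously from $H^k_{\rm comp}$ to $H^{k+1}_{\rm loc}$ for each integer $k\ge0$.
\end{enumerate}
By (C3) and the Sobolev embedding, for fixed compact sets $A$ and $S$ we have
\begin{equation}\label{green}
\sup_S|G_\pm h|\lesssim\|h\|_{C^n(A)},\qquad \supp h\subset A.
\end{equation}

\subsection{Exponential test functions}

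\begin{prop}\label{key}
Let $\mu$ be non-radiating modulo $K$, and let $S=K\cup\supp\mu$. Then
\begin{equation}\label{front}
\pa J^+(S)\setminus J^+(K)\subset J^-(S)\setminus O,\qquad
\pa J^-(S)\setminus J^-(K)\subset J^+(S)\setminus O.
\end{equation}
\end{prop}

\begin{proof}
By time reversal, it suffices to prove the first inclusion. Since $C_0^\infty(O)\subset\cN$, we see from \eqref{nonrad} that $S\cap O\subset K$. Hence the open set
$$Q=\big(O\cup(M\setminus J^-(S))\big)\setminus J^+(K)$$
is disjoint from $S$. Suppose, for a contradiction, that there is $q_0\in Q\cap\pa J^+(S)$.

\emph{Step 1. A ray without conjugate points.}
We have $q_0\in J^+(S)\setminus I^+(S)$. By (C2), there is a future directed null geodesic $\ga$ from $S$ to $q_0$. We extend it maximally and let $\ga(0)$ be its first point in $S$, which exists by (C1). The affine parameter can be normalized so that
$$q_0=\ga(s_0),\qquad \ga([s_1,s_0])\subset Q,\qquad 0<s_1<1<s_0.$$
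Put $q=\ga(1)$. Any causal curve from $S$ to $q$, followed by $\ga|_{[1,s_0]}$, is an unbroken null geodesic by (C2), and is therefore a part of $\ga$. Thus
\begin{equation}\label{ray}
J^+(S)\cap J^-(q)=\ga([0,1]).
\end{equation}
Also by (C2), no point $\ga(s)$ with $0\le s<1$ is conjugate to $q$ along $\ga$, since otherwise $q_0\in I^+(\ga(s))\subset I^+(S)$. Finally, $q\notin J^+(K)$ implies that $\ga([0,1])\cap K=\emptyset$. In particular, $\ga(0)\in\supp\mu$.

\emph{Step 2. Phase and amplitudes.}
Fix $s_2\in(s_1,1)$. We construct an open neighborhood $U$ of $\ga([0,s_2])$ and $\theta\in C^\infty(U)$ such that
\begin{equation}\label{phase}
\nabla\theta\ \text{is null and past directed},\qquad \theta(\ga(0))=0,\qquad \{\theta\le0\}\subset J^-(q).
\end{equation}
Let $q(\sigma)$ be a future directed timelike curve with $q(0)=q$. For small $(\sigma,\omega)\in\R\times\R^{n-2}$, choose a smooth family of past directed null vectors $\ell(\sigma,\omega)$ at $q(\sigma)$, such that $\ell(0,0)=-\ga'(1)$ and $(r,\omega)\mapsto r\ell(\sigma,\omega)$, $r>0$, parametrizes an open part of the null cone. Set
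$$\Phi(\sigma,r,\omega)=\exp_{q(\sigma)}\big(r\ell(\sigma,\omega)\big),\qquad\text{so that}\quad \Phi(0,r,0)=\ga(1-r).$$
The $r$-curves are null geodesics. Hence $g(\pa_r\Phi,\pa_\omega\Phi)$ and $g(\pa_r\Phi,\pa_\sigma\Phi)$ are independent of $r$, and evaluation at $r=0$ gives
\begin{equation}\label{gauss}
g(\pa_r\Phi,\pa_r\Phi)=g(\pa_r\Phi,\pa_\omega\Phi)=0,\qquad g(\pa_r\Phi,\pa_\sigma\Phi)=g(\ell,q')>0.
\end{equation}
On the segment $\sigma=0$, $\omega=0$, $1-s_2\le r\le1$, the vectors $\pa_r\Phi,\pa_{\omega_i}\Phi$ are independent, because there are no conjugate points. By \eqref{gauss}, $\pa_\sigma\Phi$ is not in their span. Being injective on this segment, $\Phi$ maps a small open box around it, contained in $\{r>0\}$, diffeomorphically onto an open set $U$. Let $\theta=\sigma\circ\Phi^{-1}$. Then $\nabla\theta=\pa_r\Phi/g(\ell,q')$ by \eqref{gauss}, and $x\in J^-(q(\theta(x)))$ for $x\in U$. This proves \eqref{phase}. Note that $\theta$ is nondecreasing along future directed causal curves in $U$.

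Since $\nabla\theta$ is null, we have
$$P(e^{-\la\theta}a)=e^{-\la\theta}(\la Ta+Pa),\qquad Ta=2g(\nabla\theta,\nabla a)-(\Box_g\theta+X\theta)a.$$
Let $N=n+1$. Integrating along the $r$-curves from $r=1$, we find $a_0,\dots,a_N\in C^\infty(U)$ with $a_0>0$, $Ta_0=0$ and $Ta_j=-Pa_{j-1}$ for $j\ge1$. Then
\begin{equation}\label{wkb}
P\Big(e^{-\la\theta}\sum_{j=0}^N\la^{-j}a_j\Big)=\la^{-N}e^{-\la\theta}Pa_N\quad\text{in }U.
\end{equation}

\emph{Step 3. Localization.}
Take $\chi\in C_0^\infty(U)$ with $\chi\ge0$, such that $\chi=1$ near $\ga([0,s_1])$ and $A=\supp\chi$ is disjoint from $\ga([s_2,1])$. For $\delta\ge0$, consider the compact sets
$$A_\delta=A\cap\{\theta\le\delta\},\qquad E_\delta=J^+(S)\cap J^-(A_\delta).$$
If the closed set $J^+(y)$ meets $A_\delta$ for all $\delta>0$, then it meets $A_0$. Hence $E_\delta$ decreases to $E_0$ as $\delta\to0$. Let $y\in E_0$ and $z\in J^+(y)\cap A_0$. By \eqref{phase} and \eqref{ray}, both points lie on $\ga([0,1])$, and $z$ precedes $\ga(s_2)$ by the choice of $A$. It follows that
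$$E_0\subset\ga([0,s_2]),\qquad S\cap E_0\subset\ga([0,s_1]).$$
We can therefore fix $\delta>0$ so small that
\begin{equation}\label{loc}
E_\delta\subset U\setminus K,\qquad \chi=1\ \text{on}\ S\cap E_\delta.
\end{equation}

For $\la\ge1$, let $v_\la=\chi e^{-\la\theta}\sum_{j=0}^N\la^{-j}a_j$. We claim that $\supp d\chi$ is covered by the four open sets
$$\{\theta>0\},\qquad M\setminus J^+(S),\qquad M\setminus J^-(S),\qquad O.$$
Indeed, a point of $\supp d\chi$ outside the first two sets lies on $\ga([0,1])$, hence on $\ga([s_1,1])\subset Q$, and so it belongs to one of the last two. By \eqref{wkb} and a partition of unity independent of $\la$, we obtain
$$Pv_\la=\la^{-N}be^{-\la\theta}+h_1+h_2+h_3+h_4.$$
Here $b$ is smooth, independent of $\la$ and supported in $A_\delta$, while $h_1,\dots,h_4$ are supported in fixed compact subsets of the four open sets, in the order listed. The part of $\la^{-N}\chi e^{-\la\theta}Pa_N$ not accounted for by $b$ is supported in $\{\theta\ge\delta/2\}$ and has been put into $h_1$. For some $\beta\in(0,\delta)$, the function $h_1$ and each of its derivatives are $O(e^{-\beta\la})$. Our test function is
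\begin{equation}\label{test}
u_\la=v_\la-\la^{-N}G_-(be^{-\la\theta})-G_-h_1-G_-h_2-G_+h_3.
\end{equation}
It satisfies $Pu_\la=h_4$, so that $u_\la\in\cN$.

\emph{Step 4. Estimates on $S$.}
By (C3), the last two terms in \eqref{test} vanish near $S$, and $G_-h_1=O(e^{-\beta\la})$ in $C^\infty(M)$. By \eqref{loc}, the closed set $J^-(A_\delta)$ is disjoint from $K$. On its complement, the second term in \eqref{test} vanishes, while $v_\la$ and each of its derivatives are $O(e^{-\beta\la})$. Consequently,
\begin{equation}\label{nu}
|\langle\nu,u_\la\rangle|\lesssim e^{-\beta\la}.
\end{equation}

Next we show that
\begin{equation}\label{rem}
|G_-(be^{-\la\theta})(x)|\lesssim\la^n\chi(x)e^{-\la\theta(x)},\qquad x\in S,
\end{equation}
where the right side is zero outside $U$. The left side vanishes unless $x\in E_\delta$. In that case $\chi(x)=1$, and every future directed causal curve from $x$ to $\supp b$ stays in $E_\delta\subset U$. Hence $\theta\ge\theta(x)$ on $J^+(x)\cap\supp b$. Let $\zeta\in C^\infty(\R)$ vanish on $(-\infty,-2]$ and equal $1$ on $[-1,\infty)$. By (C3), the value of $G_-(be^{-\la\theta})$ at $x$ is unchanged if $be^{-\la\theta}$ is replaced by
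$$b\,\zeta\big(\la(\theta-\theta(x))\big)e^{-\la\theta}.$$
The $C^n$ norm of this function is $\lesssim\la^ne^{-\la\theta(x)}$, uniformly in $x$. Thus \eqref{rem} follows from \eqref{green}.

As $N=n+1$ and $\min_Aa_0>0$, there are $c,C>0$ such that
$$u_\la\ge c\chi e^{-\la\theta}-Ce^{-\beta\la}\quad\text{on }S$$
for all large $\la$. Since $\mu\ge0$, we deduce from \eqref{nonrad} and \eqref{nu} that
$$\int\chi e^{-\la\theta}\,d\mu\lesssim e^{-\beta\la}.$$
Let $W$ be an open neighborhood of $\ga(0)$ on which $\chi=1$ and $\theta<\beta/2$. Then $\mu(W)\lesssim e^{-\beta\la/2}$, and so $\mu(W)=0$. This contradicts $\ga(0)\in\supp\mu$.
\end{proof}

\subsection{Support of $\mu$}
We now turn \eqref{front} into a bound for $S$. The idea in the open case is that the edge of $J^+(S)\cap J^-(S)$ must lie in $J^+(K)\cap J^-(K)$.

\begin{lem}\label{open}
Let $\Sigma$ be noncompact and $O=\emptyset$. Let $B\subset\Sigma$ be a compact set containing $(J^+(K)\cup J^-(K))\cap\Sigma$, such that no component of $\Sigma\setminus B$ is relatively compact in $\Sigma$. If $\mu$ is non-radiating modulo $K$, then $\supp\mu\subset D(B)$. In particular, $\mu=0$ if $K=\emptyset$.
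\end{lem}

Such a set $B$ exists for every compact $K$. This follows from (C1), because the union of a compact subset of the connected manifold $\Sigma$ with the relatively compact components of its complement is compact, see \cite[Section 3.10]{Nara}. For $K=\emptyset$, we take $B=\emptyset$.

\begin{proof}
Let $S=K\cup\supp\mu$, and let $Z=J^+(S)\cap J^-(S)$, which is compact. Suppose that $x\in S\setminus D(B)$. Then $x$ lies on a smooth timelike segment through a point $y_0\in\Sigma\setminus B$. By a partition of unity, we extend the tangent of this segment to a future directed timelike vector field on $M$, and normalize it to have unit Riemannian length. Its integral curves are inextendible, so each meets $\Sigma$ exactly once. The flow thus identifies $M$ with $\R\times\Sigma$ and $\Sigma$ with $\{0\}\times\Sigma$. The lines $\R\times\{y\}$ are timelike, and the projection $\pi:M\to\Sigma$ satisfies $\pi(x)=y_0$.

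The component of $\Sigma\setminus B$ containing $y_0$ meets the compact set $\pi(Z)$, but is not contained in it. By connectedness, there are $z=(t,y)\in Z$ with $y\notin B$, and points $y_j\notin\pi(Z)$ with $y_j\to y$.

Let $\ep>0$. As $(t\pm\ep,y)\in I^\pm(S)$, we have $(t\pm\ep,y_j)\in I^\pm(S)$ for large $j$. The line over $y_j$ misses $Z$, so $(t-\ep,y_j)\notin J^+(S)$. Hence $[t-\ep,t+\ep]\times\{y_j\}$ contains a point of $\pa J^+(S)$. This point belongs to $J^+(S)\setminus Z$, and therefore not to $J^-(S)$. By \eqref{front}, it lies in $J^+(K)$. Letting $j\to\infty$ and then $\ep\to0$, we get $z\in J^+(K)$. In the same way, $z\in J^-(K)$. Moving along the line over $y$, we see that $(0,y)$ lies in $J^+(K)$ if $t\le0$, and in $J^-(K)$ if $t\ge0$. So $y\in B$, which is a contradiction.
\end{proof}

\begin{lem}\label{closed}
Let $M$ and $O$ be as in Theorem \ref{thm4}. For each compact $K$, there is a compact $K'$ containing the support of every measure which is non-radiating modulo $K$. If $K=\emptyset$, we may take $K'=\emptyset$.
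\end{lem}

\begin{proof}
Let $\Gamma\subset O$ be an inextendible timelike curve, and suppose that $S=K\cup\supp\mu$ is not empty. Then $\Gamma$ meets $J^+(S)$, as this set contains a Cauchy hypersurface. By (C1), $\Gamma$ has a first point in $J^+(S)$. This point belongs to $\pa J^+(S)\cap O$, and hence to $J^+(K)$ by \eqref{front}. Arguing also towards the past, we find that $K\ne\emptyset$ and
$$\Gamma\cap J^\pm(S)=\Gamma\cap J^\pm(K).$$
Fix points $x_\pm\in\Gamma\setminus J^\mp(K)$ and Cauchy hypersurfaces $\Sigma_\pm\subset I^\pm(x_\pm)$, independently of $\mu$. By (C1), $\Sigma_\pm$ are compact. Since $x_\pm\notin J^\mp(S)$, the set $S$ does not meet $J^\pm(\Sigma_\pm)$. Hence it is contained in the compact set $K'=J^+(\Sigma_-)\cap J^-(\Sigma_+)$.
\end{proof}

\section{Existence of positive solutions}\label{sec3}

In this section, we dualize the support bounds and prove Theorems \ref{thm1}--\ref{thm4}.

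\subsection{Approximation with a lower bound}
We say that a compact set $K'$ \emph{controls} $K$ if it contains the support of every measure which is non-radiating modulo $K$.

\begin{lem}\label{runge}
Suppose that $K'$ controls $K$. Let $w\in C(M)$, and let $u\in\cN$ satisfy $u>w$ on $K'$. Then, for any compact $L$, $m\ge0$ and $\ep>0$, there is $\tilde u\in\cN$ with
$$\tilde u>w\ \text{on}\ L,\qquad \|\tilde u-u\|_{C^m(K)}<\ep.$$
\end{lem}

\begin{proof}
In $C(L)\times C^\infty(M)$, consider the nonempty open convex set
$$\mathcal{U}=\{(\phi,\psi):\ \phi>w-u\ \text{on}\ L,\ \|\psi\|_{C^m(K)}<\ep\},$$
where the second condition is void if $K=\emptyset$. If the lemma fails, then $\mathcal U$ is disjoint from the subspace $\{(v|_L,v):v\in\cN\}$. By the Hahn--Banach theorem, there are a signed Radon measure $\mu$ on $L$ and a compactly supported distribution $\nu$ satisfying \eqref{nonrad} and
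\begin{equation}\label{hb}
\int\phi\,d\mu+\langle\nu,\psi\rangle>0\qquad\text{for all }(\phi,\psi)\in\mathcal U.
\end{equation}
We may add any nonnegative function to $\phi$, so $\mu\ge0$. We may add any function vanishing near $K$ to $\psi$, so $\supp\nu\subset K$. Hence $\mu$ is non-radiating modulo $K$, and $\supp\mu\subset K'$. Choose $\eta>0$ with $w-u+\eta\le0$ on $K'$. Then the pair $((w-u+\eta)|_L,0)$ belongs to $\mathcal U$ and violates \eqref{hb}.
\end{proof}

\begin{prop}\label{global}
Suppose that every compact set is controlled by some compact set, and that $\emptyset$ controls $\emptyset$. Then, for every $w\in C(M)$, there is $u\in\cN$ with $u>w$ on $M$.
\end{prop}

\begin{proof}
Let $K_j$ be compact sets exhausting $M$, with $K_j$ in the interior of $K_{j+1}$, and let $K_j'\supset K_j$ control $K_j$. Lemma \ref{runge}, with $K=K'=\emptyset$ and $u=0$, gives $u_1\in\cN$ with $u_1>w+1$ on $K_1'$. Applying the lemma repeatedly, we find $u_{j+1}\in\cN$ with
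$$u_{j+1}>w+1\ \text{on}\ K'_{j+1},\qquad \|u_{j+1}-u_j\|_{C^j(K_j)}<2^{-j}.$$
This sequence converges in $C^\infty(M)$ to some $u\in\cN$, and $u\ge w+1$ everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Let $O=\emptyset$. If \eqref{H} holds, then the set $D(B)$ of Lemma \ref{open} is compact and controls $K$. So Proposition \ref{global} applies.

Conversely, suppose that $B$ is compact and the closed set $D(B)$ is not. Choose distinct points $x_j\in D(B)$ with no accumulation point in $M$, and $\rho\in C_0^\infty(\Sigma)$ equal to $1$ near $B$. By finite speed of propagation, a solution $u$ of \eqref{lin} agrees on $D(B)$ with the solution whose Cauchy data are those of $u$ multiplied by $\rho$. Let $[u]$ be the $H^{n+1}\times H^n$ norm of these truncated data. The energy inequality and the Sobolev embedding give $|u(x_j)|\le C_j[u]$, with $C_j>0$ independent of $u$. No solution can then lie above a continuous function $w$ with $w(x_j)=jC_j$. \qed

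\subsection{Proof of Theorems \ref{thm1}, \ref{thm3} and \ref{thm4}}
For any $P$, the linear assertion of Theorem \ref{thm3} follows from Lemmas \ref{open} and \ref{runge}, with $K=K'=\emptyset$ and $u=w=0$. From now on, $P=\Box_g+c_nR_g$.

By Clarke \cite{Cl}, every strongly causal spacetime is conformal to a null geodesically complete one. Let $w_1>0$ be such that $w_1^{4/(n-2)}g$ is null geodesically complete. If a metric is multiplied by $\Omega^2$, the affine parameter of its null geodesics changes by $d\tilde s=\Omega^2ds$. Hence $u^{4/(n-2)}g$ is null geodesically complete whenever $\inf u/w_1>0$. Theorem \ref{thm4} now follows from Lemma \ref{closed} and Proposition \ref{global} with $w=w_1$.

We turn to Theorem \ref{thm1}. Let $f\in C_0^\infty(M)$, and let $\mathcal B$ be the closed unit ball in the space of $H^n$ functions supported in $\supp f$. By (C3), there is a continuous function $w_0$ such that $|G_+h|\le w_0$ on $M$ for all $h\in\mathcal B$. Theorem \ref{thm2} provides $v$ with
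$$Pv=0,\qquad v>w_0+w_1+1.$$
For $h\in\mathcal B$, the functions $v+G_+h$ exceed $w_1+1$, and they are uniformly bounded in $H^n$ near $\supp f$. The function $s\mapsto s^p$ is smooth on $[1,\infty)$, and the Sobolev index exceeds $n/2$. So the Moser estimates show that
$$h\mapsto c_nf(v+G_+h)^p$$
is a bounded Lipschitz map from $\mathcal B$ to $H^n$. For small $\ep>0$, the contraction principle gives $h\in\mathcal B$ with
$$h=\ep^{p-1}c_nf(v+G_+h)^p.$$
As $G_+$ gains one derivative, $h$ is smooth by induction. Then $u=\ep(v+G_+h)$ satisfies $Pu=\ep h=c_nfu^p$ and $u>\ep w_1$. This proves Theorem \ref{thm1}.

For the remaining part of Theorem \ref{thm3}, let $L'$ be a compact neighborhood of $L$. After multiplying $f$ by a cutoff equal to $1$ on $L$, we may assume that it is supported in the interior of $L'$. By Lemmas \ref{open} and \ref{runge} with $K=K'=\emptyset$, there is $v$ with $Pv=0$ and $v>w_0+1$ on $L'$. The same contraction argument yields a solution of \eqref{yam} in the interior of $L'$. Any smooth positive function on $M$ which agrees with it near $L$ gives the required metric. \qed

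\section{Nonexistence for \eqref{yam} with constant $f$}\label{sec4}

It remains to prove Theorem \ref{thm5}. Both examples have the form
\begin{equation}\label{ex}
M=\mathcal D\times\T^{n-2},\qquad g=-dt^2+dx^2+\big(dy_1+\alpha(t,x)\,dx\big)^2+\sum_{j=2}^{n-2}dy_j^2,
\end{equation}
with $\mathcal D\subset\R^2$ open. In part (1), we have $\mathcal D=\R^2$ and $\alpha=0$, and \eqref{H} is clear. In part (2), we take
$$\mathcal D=\{t<\max(0,|x|-3)\},\qquad \alpha=\Big(\frac{5}{2c_n}\Big)^{1/2}\chi(t,x)\ln|t|,$$
where $\chi\in C_0^\infty((-3,3)^2)$ equals $1$ near $[-1,1]\times[-2,2]$. Then $\alpha$ is smooth on $\mathcal D$. Along causal curves, we have $|dx/dt|\le1$ and $|dy/dt|\le1+|\alpha|$. The set $\mathcal D$ contains $\{t<0\}$, as well as the closed backward light cone of each of its points. It follows that $\{t=-1\}$ is a Cauchy hypersurface.

The $t$-slices of \eqref{ex} are flat, and their second fundamental form has zero trace and squared norm $\alpha_t^2/2$. Therefore
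$$R_g=\tfrac12\alpha_t^2,\qquad \Box_g=\pa_t^2-(\pa_x-\alpha\pa_{y_1})^2-\Delta_y.$$
Suppose that $u$ solves \eqref{yam} with $f$ equal to a constant $\kappa$. Denoting the mean over $\T^{n-2}$ by a bar, we get
\begin{equation}\label{avg}
\bar u_{tt}-\bar u_{xx}+\tfrac12c_n\alpha_t^2\,\bar u=c_n\kappa\,\overline{u^p},\qquad \bar u>0,\qquad \overline{u^p}\ge\bar u^p.
\end{equation}

\subsection{The case $\kappa\ne0$}
If $\kappa>0$, set $\xi_{1,2}=x\pm t-3$. If $\kappa<0$, set $\xi_{1,2}=-t\pm x-3$. In both examples, the quadrant $\{\xi_1,\xi_2>0\}$ is contained in $\mathcal D$, and $\alpha$ vanishes there. On this quadrant, \eqref{avg} gives
\begin{equation}\label{wedge}
-\pa_{\xi_1}\pa_{\xi_2}\bar u\ge c\,\bar u^p,\qquad c=c_n|\kappa|/4.
\end{equation}
We exclude this with rescaled test functions, in the manner of \cite{MP}. Let $\rho$ be smooth and nondecreasing, with $\rho=0$ on $(-\infty,1]$ and $\rho=1$ on $[2,\infty)$. For an integer $m\ge p/(p-1)$ and $R>2$, put
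$$\phi(\xi)=\rho(\xi)^m\big(1-\rho(\xi/R)\big)^m,\qquad I=\iint\bar u^p\phi(\xi_1)\phi(\xi_2)\,d\xi_1d\xi_2.$$
Then $0\le\phi'\lesssim\phi^{1/p}$ on $[1,2]$, $0\le-\phi'\lesssim R^{-1}\phi^{1/p}$ on $[R,2R]$, and $\phi'=0$ elsewhere. By \eqref{wedge},
$$cI\le-\iint\bar u\,\phi'(\xi_1)\phi'(\xi_2)\,d\xi_1d\xi_2.$$
The square $[1,2]^2$ contributes a constant $-c_0<0$, independent of $R$, to the right side. The contribution of $[R,2R]^2$ is nonpositive. On the two remaining rectangles, which have area $R$, we use H\"older's inequality. Thus
$$cI+c_0\lesssim R^{-1/p}I^{1/p}.$$
Young's inequality yields $c_0\lesssim R^{-1/(p-1)}$, which is false for large $R$. This proves part (1), as well as part (2) for $\kappa\neq0$.

\subsection{The case $\kappa=0$}
In the second example, \eqref{avg} becomes
$$\bar u_{tt}-\bar u_{xx}+\frac{5}{4t^2}\,\bar u=0,\qquad -1\le t<0,\quad |x|\le2.$$
This is a Klein--Gordon equation on two dimensional de Sitter space, with a mass for which solutions are known to oscillate near the conformal boundary, see \cite{Vasy}. We give a direct argument. With $t=-e^{-s}$ and $\bar u=e^{-s/2}z$, we have
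$$z_{ss}+z=e^{-2s}z_{xx},\qquad z>0,\qquad s\ge0,\quad |x|\le2.$$
The density $\mathcal E=z_s^2+z^2+e^{-2s}z_x^2$ satisfies
\begin{equation}\label{energy}
\pa_s\mathcal E=\pa_x(2e^{-2s}z_sz_x)-2e^{-2s}z_x^2,\qquad |2e^{-2s}z_sz_x|\le e^{-s}\mathcal E.
\end{equation}
Hence its integral over $|x|\le1+e^{-s}$ is nonincreasing. The same holds with $\pa_x^jz$ in place of $z$. By the Sobolev embedding, each $\pa_x^jz$ is bounded for $s\ge0$, $|x|\le1$. Since $\pa_s\big(e^{is}(z+iz_s)\big)=ie^{(i-2)s}z_{xx}$, there is a complex function $a(x)$ such that
$$z+iz_s=e^{-is}a(x)-ie^{-is}\int_s^\infty e^{(i-2)\tau}z_{xx}(\tau,x)\,d\tau,\qquad |x|\le1.$$
The last term is $O(e^{-2s})$, so $z>0$ forces $a=0$. The formula and its $x$-derivative then show that $\mathcal E=O(e^{-4s})$ for $|x|\le1$.

Finally, let $F(s)$ be the integral of $\mathcal E$ over $|x|\le1-e^{-s}$. By \eqref{energy}, we have $F'\ge-2F$. Thus $e^{2s}F(s)$ is nonnegative, nondecreasing and tends to zero as $s\to\infty$. It follows that $F=0$, which contradicts $z>0$. The proof of Theorem \ref{thm5} is complete. \qed

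\end{document}
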